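\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wq}{W^{(q)}}
\newcommand{\Wp}{W^{(q)\prime}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bL}{\mathbf{L}}

\begin{document}

\title[Draw-down Parisian ruin under general rules]{Draw-down Parisian ruin for L\'evy processes under general ruin rules}
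\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study draw-down Parisian ruin when the fate of each sojourn below the draw-down level is decided by an arbitrary measurable, possibly randomized, rule. For spectrally negative L\'evy processes we solve the two-sided exit problem and find the joint law at ruin and the potential measure, with no smoothness assumption. For a wide class of rules the Parisian scale function is an average of shifted classical scale functions, taken over the process conditioned to stay positive. This inverts the Laplace transforms in the exit formula of Wang and Zhou. We then remove spectral negativity. The exit problem is solved by a finite matrix formula when the upward jumps have a rational Laplace transform, and by a series built from the Wiener--Hopf factors for a general L\'evy process.
\end{abstract}

\maketitle

\section{Introduction}

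Parisian stopping times go back to the work of Chesney et al.\ (1997) on barrier options. In the ruin model of Dassios and Wu (2008), a company is ruined only when a deficit has lasted longer than a delay $r$. For spectrally negative L\'evy processes, Czarna and Palmowski (2011, 2014) and Loeffen et al.\ (2013, 2018) obtained the ruin probability, the two-sided exit identity, the joint law at ruin and the potential measure.

Other ways of judging a deficit have been treated one at a time. Random delays appear in Landriault et al.\ (2014) and Baurdoux et al.\ (2016), and a random tolerated depth in Pardo et al.\ (2015). Nguyen and Borovkov (2021) let the delay depend on the initial deficit, for processes of bounded variation. Czarna (2016) and Czarna and Renaud (2016) combine a fixed delay with an ultimate bankruptcy level. Killing by an additive functional, which does not cover deterministic delays, is studied by Contreras and Rivero (2022) and Noba and P\'erez (2026).

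A draw-down level is a function $\xi(\bar X)$ of the running maximum; see Li et al.\ (2019). Wang and Zhou (2019) attached a Parisian delay to such a level. Their main result, Theorem 4.1, solves the exit problem with a delay $r$ below $\xi(\bar X)$ and bankruptcy below a second level $\eta(\bar X)$. It assumes differentiability of the scale functions, and it involves two functions that are specified only by their Laplace transforms in $r$. Their joint law and potential measure require $\eta\equiv-\infty$. For fixed levels and unbounded variation, Li and Zhou (2023) expressed these quantities, with bankruptcy, through the excursion measure away from a point. They found the Laplace transforms in $r$ and an inversion valid for almost every $r$, and they regarded a general analytic expression as unlikely.

Less is known when upward jumps are present. Albrecher et al.\ (2012) and Chesney and Vasiljevi\'c (2018) treat fixed levels for double-exponential and hyper-exponential jump diffusions. Zhao and Dong (2018) find the Parisian ruin probability for spectrally negative Markov additive processes. Landriault et al.\ (2017) study the time spent below the maximum itself, and Zhang and Li (2021) give a numerical method for general Markov processes.

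In this paper the ruin rule is an arbitrary measurable function of the path of the deficit, the current maximum and an independent random mark. We prove the following.
\begin{itemize}
\item For every spectrally negative process and every rule, the exit problem, the joint law at ruin and the potential measure are given in terms of $\Wq$, the L\'evy measure and expectations over a single sojourn (Theorems \ref{thm:exit} and \ref{thm:GS}).
\item For \emph{hereditary} rules the Parisian scale function is
\[
\ell(c)=\E^{\uparrow}\left(\frac{\Wq(c+X(T))}{\Wq(X(T))}\right),
\]
where $\Pb^\uparrow$ is the law of the process conditioned to stay positive and $T$ is the rule read backwards in time (Theorem \ref{thm:mix}). The model of Wang and Zhou is the case $T=r\wedge\tau_y^+$, and their transforms are inverted for every $r$ (Corollary \ref{cor:WZ}).
\item With arbitrary downward jumps and upward jumps of rational Laplace transform, the exit formula keeps its form, with a matrix in place of $\ell$ (Theorem \ref{thm:rat}).
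\item For every L\'evy process with non-monotone paths, the exit problem is solved by a geometrically convergent series, followed by a monotone limit in the most singular cases (Theorem \ref{thm:gen}).
\end{itemize}
The last result is a series and not a closed formula. It contains the classical two-sided exit problem for a general L\'evy process, for which no closed formula is known.

Our method is to count \emph{all} fatal sojourns as if ruin did not stop the process. The mean count is determined by the Wiener--Hopf factors, and a renewal argument then isolates the first fatal sojourn. We borrow the decomposition into excursions from the maximum from Li et al.\ (2019) and Wang and Zhou (2019). The finite-dimensional description of overshoots follows Asmussen et al.\ (2004), and the matrix formula is modelled on the scale matrices of Ivanovs and Palmowski (2012). That a delay acts like random extra capital is visible in Loeffen et al.\ (2013) for fixed delays, and was shown by Albrecher and Ivanovs (2017) for Poissonian observation. A linear system related to Theorem \ref{thm:gen} appears for finite Markov chains in Zhang and Li (2021).

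Section 2 recalls known facts and defines the ruin rules. Section 3 contains the computations under the excursion measure. The main results are proved in Section 4 and applied to deficit-dependent delays and dividend barriers in Section 5.

\section{Preliminaries on L\'evy processes and Parisian ruin rules}

Let $X$ be a real L\'evy process whose paths are not monotone, with laws $\Pb_x$ and $\Pb=\Pb_0$. Let $\sigma$ be its Gaussian coefficient, and let $\nu$ and $\nu_+$ be the L\'evy measures on $(0,\infty)$ of the sizes of its downward and upward jumps. Write $\bar X$ and $\underline X$ for the running supremum and infimum, and
\[
\tau_a^+:=\inf\{t\ge0:X(t)>a\},\qquad \tau_a^-:=\inf\{t\ge0:X(t)<a\}.
\]
For $w\ge x$, the notation $\Pb_{x,w}$ means that $X(0)=x$ and $\bar X(t)=w\vee\sup_{s\le t}X(s)$. A discount rate $q\ge0$ is fixed. We set $0\cdot\infty=0$, and $\e^{-q\cdot\infty}=0$ even when $q=0$.

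Suppose for the moment that $X$ is spectrally negative, with Laplace exponent $\psi$, and let $\Phi_q$ be the largest root of $\psi=q$. The scale function $\Wq$ vanishes on $(-\infty,0)$, is continuous and strictly increasing on $[0,\infty)$, and has Laplace transform $1/(\psi-q)$. We write $\Wp$ for its right derivative, which exists everywhere on $(0,\infty)$. The measure $\Wq(\dd v)$ has an atom $\Wq(0)$ at zero. For $x\le a$ and $c>0$,
\begin{gather}
\E_x\big(\e^{-q\tau_a^+}\big)=\e^{-\Phi_q(a-x)},\qquad
\E_x\big(\e^{-q\tau_a^+};\tau_a^+<\tau_0^-\big)=\frac{\Wq(x)}{\Wq(a)}\quad(a>0),\label{eq:classical}\\
\E\big(\e^{-q\tau_{-c}^-};X(\tau_{-c}^-)=-c\big)=\frac{\sigma^2}{2}\big(\Wp(c)-\Phi_q\Wq(c)\big);\label{eq:creep}
\end{gather}
see Chapter 8 of Kyprianou (2014) and Pistorius (2005).

Still in this case, let $\Pb^\uparrow_y$, $y\ge0$, be the laws of the Feller process whose transition function from $y>0$ is
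\[
\e^{-qt}\,\frac{\Wq(z)}{\Wq(y)}\,\Pb_y\big(X(t)\in\dd z,\ t<\tau_0^-\big),
\]
and put $\Pb^\uparrow=\Pb_0^\uparrow$. This is the Esscher transform of $X$ with parameter $\Phi_q$, conditioned to stay positive. It has no upward jumps and drifts to infinity. Put $\gamma_y:=\sup\{t\ge0:X(t)\le y\}$, with $\sup\emptyset=0$. Corollary VII.16 and Theorem VII.18 of Bertoin (1996), applied to the Esscher transform, state that for $t,y>0$ and measurable $H\ge0$,
\begin{gather}
\Pb^\uparrow(X(t)\in\dd z)=\e^{-qt}\,\Wq(z)\,\frac zt\,\Pb(X(t)\in\dd z),\qquad z>0,\label{eq:entrance}\\
\E_{-y}\Big(\e^{-q\tau_0^+}H\big(-X((\tau_0^+-t)-),\,0\le t<\tau_0^+\big)\Big)
=\e^{-\Phi_qy}\,\E^\uparrow\Big(H\big(X(t),\,0\le t<\gamma_y\big)\Big).\label{eq:reversal}
\end{gather}

We return to a general $X$. Let $\mathcal E$ be the space of c\`adl\`ag paths $\omega$ with lifetime $\zeta\in(0,\infty]$ that are negative on $(0,\zeta)$ and have a terminal value $\omega(\zeta)\ge0$ if $\zeta<\infty$. Put $\theta_t\omega=\omega(t+\cdot)$, and call $-\inf\omega$ the \emph{depth} of $\omega$. For $y<0$, let $\Q_y$ be the law of $X$ started at $y$ and stopped when it first enters $[0,\infty)$.

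A \emph{draw-down function} is a Borel function $\xi$ such that $\bar\xi(w):=w-\xi(w)>0$ for all relevant values $w$ of the maximum. A \emph{sojourn} is a connected component of $\{t:X(t)<\xi(\bar X(t))\}$. If its endpoints are $g<d$, then $\bar X$ has a constant value $w$ on $[g,d)$, and the path $\omega(t)=X(g+t)-\xi(w)$ belongs to $\mathcal E$, with $\zeta=d-g$. Every sojourn carries an independent uniform mark, which is revealed during that sojourn. Accordingly, every measure on $\mathcal E$ is tacitly multiplied by the law of the mark.

A \emph{rule} is a measurable function $\rho_w(\omega)\in[0,\infty]$ of $w$, of the path on $[0,\zeta)$ and of the mark. A sojourn is \emph{fatal} if $\rho_w(\omega)<\zeta$, and \emph{harmless} otherwise. The \emph{ruin time} is
\[
\kappa:=\inf\{g+\rho_w(\omega):\text{the sojourn is fatal}\}.
\]
Thus $\tau_a^+\le\kappa$ means that no fatal sojourn starts before $\tau_a^+$. If $\tau_a^+<\infty$ and $\bar\xi$ is locally bounded away from zero, this is the same as $\tau_a^+<\kappa$. We put
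\[
B_w(\omega):=\e^{-q\zeta}\one_{\{\rho_w(\omega)<\zeta\}}.
\]
Here are some examples.
\begin{itemize}
\item[(a)] $\rho_w=r(w)\wedge\inf\{t:\omega(t)<-y(w)\}$. For constant $r$ and $y=\xi-\eta$, $\kappa$ is the time $\kappa_r^\xi\wedge\tau_\eta$ of Wang and Zhou (2019).
\item[(b)] $\rho_w=\inf\{t:\int_0^t\varphi(\omega(s))\,\dd s>R\}$, where $\varphi\ge0$ and $R\ge0$ is a function of the mark. This covers random delays, a limit on the area of the deficit, and a level-dependent bankruptcy rate.
\item[(c)] Ruin occurs when, for some $j$, the path has stayed below $-y_j$ for longer than $r_j$.
\item[(d)] $\rho_w$ is a random delay whose law depends on $\omega(0)$.
\end{itemize}
A rule is \emph{hereditary} if a finite sojourn $\omega$ is fatal exactly when $\theta_t\omega$, with the same mark, is fatal for some $t\in(0,\zeta)$. The rules (a), (b) and (c) are hereditary. In general (d) is not.

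We shall compute the following quantities for $x\le a$.
\begin{itemize}
\item[(\textbf{i})] The two-sided exit transform $\E_x(\e^{-q\tau_a^+};\tau_a^+\le\kappa)$, together with the overshoot when there are upward jumps.
\item[(\textbf{ii})] The joint law of $\kappa$, $\bar X(\kappa)$ and the fatal sojourn, on $\{\kappa<\tau_a^+\}$.
\item[(\textbf{iii})] The potential measure of $(X,\bar X)$ killed at $\kappa\wedge\tau_a^+$.
\end{itemize}

\section{The excursion process and Parisian quantities under the excursion measure}

Let $L$ be a local time at zero of $X-\bar X$, and let $n$ be the associated excursion measure; see Chapters IV and VI of Bertoin (1996). If zero is irregular for $X-\bar X$, then $L$ counts the visits to zero. We regard an excursion $\varepsilon$ as an element of $\mathcal E$, whose terminal value is the overshoot above the previous maximum. The time spent at the maximum up to $t$ is $m_0L(t)$ for a constant $m_0\ge0$. Define
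\[
U_+(\dd s):=\E\int_{[0,\infty)}\e^{-qt}\one_{\{\bar X(t)\in\dd s\}}\,\dd L(t),\qquad
U_-(\dd v):=m_0\delta_0(\dd v)+n\Big(\int_0^\zeta\e^{-qt}\one_{\{-\varepsilon(t)\in\dd v\}}\,\dd t\Big).
\]
The compensation formula gives the Wiener--Hopf factorization
\begin{equation}\label{eq:WH}
\E\int_0^\infty\e^{-qt}f\big(\bar X(t),\bar X(t)-X(t)\big)\,\dd t=\iint f(s,v)\,U_+(\dd s)\,U_-(\dd v),\qquad f\ge0.
\end{equation}
By duality, \eqref{eq:WH} also holds with $(X-\underline X,-\underline X)$ in place of $(\bar X,\bar X-X)$. For $q>0$ the measures $U_\pm$ are finite, and $U_-$ is proportional to the law of $-\underline X$ at an independent exponential time of rate $q$.

Call a measure $\mathfrak m$ on $\mathcal E$ \emph{Markovian} if, for each $t>0$, on $\{t<\zeta\}$ and given the path up to $t$, the shifted path $\theta_t\omega$ has law $\Q_{\omega(t)}$. The measures $n$ and $\Q_y$ are Markovian. The \emph{potential} of $\mathfrak m$ is the measure $\mathfrak m(\int_0^\zeta\e^{-qt}\one_{\{-\omega(t)\in\dd y\}}\dd t)$ on $(0,\infty)$. We need a classical fact about entrance laws.

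\begin{lem}\label{lem:unique}
Two Markovian measures with the same finite potential are equal.
\end{lem}

\begin{proof}
Let $\mathfrak m$ have finite potential $\pi$. Then $\mathfrak m(\zeta>t)<\infty$ for $t>0$. For bounded measurable $f$, the Markov property gives
\[
\int_t^\infty\e^{-qs}\,\mathfrak m\big(f(\omega(s));s<\zeta\big)\,\dd s
=\e^{-qt}\int\pi(\dd y)\,\Q_{-y}\big(f(\omega(t));t<\zeta\big).
\]
Letting $f$ range over a countable determining class, we see that the two measures have the same marginal at almost every time $s$. For such $s$ they give the same law to $\theta_s\omega$ on $\{s<\zeta\}$. Now let $s\downarrow0$ and use right continuity.
\end{proof}

For measurable $F\ge0$ on $\mathcal E$ and $u,c\ge0$, put
\[
G_F(u):=\int_{(u,\infty)}\Q_{u-z}(F)\,\nu(\dd z),\qquad
\beta(c):=\E\big(\e^{-q\tau_{-c}^-};X(\tau_{-c}^-)=-c\big),
\]
and define a Markovian measure $\M_c$ by
\begin{equation}\label{eq:Mc}
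\M_c(F):=\int_{[0,c]}G_F(c-v)\,U_-(\dd v)+\beta(c)\,n(F).
\end{equation}
The next result shows that $\M_c$ is the intensity of the sojourns below a level at distance $c$ from the maximum.

\begin{prop}\label{prop:count}
Let $X$ be any L\'evy process with non-monotone paths.

\emph{(i)} Let $\xi(w)\le x\le w$ and $w_s:=w\vee(x+s)$. For jointly measurable $F_w(\omega)\ge0$,
\begin{equation}\label{eq:count}
\E_{x,w}\Big(\sum_{\text{sojourns}}\e^{-qg}F_{\bar X(g)}(\omega)\Big)
=\int_{[0,\infty)}\M_{x+s-\xi(w_s)}(F_{w_s})\,U_+(\dd s).
\end{equation}

\emph{(ii)} For $c>0$ we have $n\big(\sum\e^{-qg}F(\omega)\big)=\M_c(F)$, where the sum runs over the sojourns $\omega=c+\varepsilon(g+\cdot)$ of the excursion below $-c$.
\end{prop}

\begin{proof}
For fixed $F$, both sides of both identities increase as $q\downarrow0$. We may therefore assume $q>0$.

We first show that $\M_c$ has potential $U_-(c+\dd y)$. Write $\tau=\tau_{-c}^-$ and $O(\dd u)=\E(\e^{-q\tau};-c-X(\tau)\in\dd u)$, so that $O(\{0\})=\beta(c)$. The strong Markov property at $\tau$, applied to the infimum at an exponential time, gives
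\begin{equation}\label{eq:O}
U_-(c+\dd y)=\int_{[0,\infty)}O(\dd u)\,U_-(\dd y-u),\qquad y>0.
\end{equation}
The contribution of $u=0$ is the potential of $\beta(c)\,n$. By the compensation formula and the dual form of \eqref{eq:WH},
\[
O(\dd u)=\int_{[0,c]}U_-(\dd v)\int U_+(\dd s)\,\nu(c-v+s+\dd u),\qquad u>0.
\]
Under $\Q_{-u}$ the path almost surely makes no jump from the left limit $0$, again by the compensation formula. So $t<\zeta$ exactly when the supremum up to $t$ is negative. By \eqref{eq:WH}, $\Q_{-u}$ therefore has potential $\int_{[0,u)}U_+(\dd s)\,U_-(\dd y-u+s)$. Hence the first term of \eqref{eq:Mc} has potential
\[
\int_{[0,c]}U_-(\dd v)\int U_+(\dd s)\int_{(c-v+s,\infty)}\nu(\dd z)\,U_-\big(\dd y-(z-c+v-s)\big).
\]
This is the contribution of $u>0$ in \eqref{eq:O}, which proves the claim.

For (i) it suffices to take $F_w(\omega)=\one_A(w)F(\omega)$. The left side of \eqref{eq:count} then defines a measure on $\mathcal E$. It is Markovian, because the successive instants at which a sojourn reaches a given age $t>0$ are stopping times. By \eqref{eq:WH} its potential is
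\[
\E_{x,w}\int_0^\infty\e^{-qt}\one_A(\bar X(t))\one_{\{\xi(\bar X(t))-X(t)\in\dd y\}}\,\dd t
=\int U_+(\dd s)\,\one_A(w_s)\,U_-\big(x+s-\xi(w_s)+\dd y\big).
\]
The right side of \eqref{eq:count} is Markovian with the same finite potential, so Lemma \ref{lem:unique} applies. The left side in (ii) is Markovian for the same reason, and it has potential $U_-(c+\dd y)$ by the definition of $U_-$. This proves (ii).
\end{proof}

When $X$ is spectrally negative we take $L=\bar X-\bar X(0)$. Then $U_+(\dd s)=\e^{-\Phi_qs}\dd s$ and $U_-(\dd v)=\Wq(\dd v)-\Phi_q\Wq(v)\dd v$; see Chapter 8 of Kyprianou (2014). For $c>0$ define, with values in $[0,\infty]$,
\begin{equation}\label{eq:V}
\begin{aligned}
V_F(c)&:=\int_0^c\Wq(c-u)\,G_F(u)\,\dd u+\frac{\sigma^2}{2}\,n(F)\,\Wq(c),\\
V_F'(c)&:=\int_{[0,c]}G_F(c-v)\,\Wq(\dd v)+\frac{\sigma^2}{2}\,n(F)\,\Wp(c).
\end{aligned}
\end{equation}
Since $\int_{[0,c]}\e^{\Phi_q(c-v)}U_-(\dd v)=\Wq(c)$, it follows from \eqref{eq:creep}, \eqref{eq:Mc} and Tonelli's theorem that
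\begin{equation}\label{eq:VM}
V_F(c)=\int_0^c\e^{\Phi_q(c-s)}\M_s(F)\,\dd s,\qquad V_F'(c)=\Phi_qV_F(c)+\M_c(F).
\end{equation}
So $V_F'$ is a particular version of the density of $V_F$, defined at every point. This matters because $\bar\xi$ may be constant on an interval. The \emph{Parisian scale function} of the rule and its density are
\begin{equation}\label{eq:ell}
\ell_w(c):=\e^{\Phi_qc}+V_{B_w}(c),\qquad \ell_w'(c):=\Phi_q\e^{\Phi_qc}+V_{B_w}'(c).
\end{equation}

We next isolate the first fatal sojourn. We do this under the following condition, which includes the spectrally negative case and the case of phase-type upward jumps.
\begin{itemize}
\item[(R)] $X$ is the sum of a spectrally negative L\'evy process that is not the negative of a subordinator and an independent compound Poisson process with positive jumps. The measure $\nu_+$ has a rational Laplace transform, and may be zero.
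\end{itemize}
Under (R), the measure $\delta_0$ and the measures $\nu_+(u+\dd y)$, $u\ge0$, on $(0,\infty)$ span a finite-dimensional space $\Hs$. Choose a basis consisting of $\delta_0$ followed by measures on $(0,\infty)$, and identify elements of $\Hs$ with row vectors. With $\be=(1,0,\dots,0)^\top$ we have $\mu\be=\mu(\{0\})$.

Consider an upward passage across a level, and weight the law of the overshoot by a nonnegative functional of the marks and the path strictly before the passage. \emph{If this weighted law is finite, it belongs to $\Hs$.} Indeed, by the compensation formula, its restriction to $(0,\infty)$ is a mixture of shifts of $\nu_+$.

The kernels $\E_y(\e^{-q\tau_c^+};X(\tau_c^+)-c\in\cdot)$, $y\ge0$, form a semigroup in $c$ that leaves $\Hs$ invariant. It is weakly continuous at $c=0$, because $0$ is regular for $(0,\infty)$. It therefore acts on $\Hs$ as $\mu\mapsto\mu\e^{c\Lambda}$ for a matrix $\Lambda$. This matrix concerns only classical first passage; for its computation see Asmussen et al.\ (2004) and Lewis and Mordecki (2008).

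Under (R) we take $L$ to be the continuous part of $\bar X$, so that $U_+(\dd s)=\be^\top\e^{s\Lambda}\be\,\dd s$. Start $X$ with a distribution $\mu\in\Hs$, and consider its sojourns below $0$ before $\tau_c^+$. Proposition \ref{prop:count}(i), with $\xi\equiv0$ and $w=c$, gives
\begin{equation}\label{eq:climb}
\E_\mu\Big(\sum_{g<\tau_c^+}\e^{-qg}F(\omega)\Big)=\int_0^c\mu\e^{s\Lambda}\be\;\M_s(F)\,\dd s.
\end{equation}
Say that $\rho_w$ is \emph{admissible} at $c$ if $\int_0^c\M_s(B_w)\,\dd s<\infty$. Let $\bb_w(s)\in\Hs$ be the measure $\M_s(B_w;\omega(\zeta)\in\cdot)$ whenever it is finite, and put
\begin{equation}\label{eq:L}
\bL_w(c):=\e^{-c\Lambda}\Big(I+\int_0^c\e^{s\Lambda}\be\,\bb_w(s)\,\dd s\Big),\qquad
\bL_w'(c):=-\Lambda\bL_w(c)+\be\,\bb_w(c).
\end{equation}
If $X$ is spectrally negative, then $\Lambda=-\Phi_q$, $\bL_w=\ell_w$ and $\bL_w'=\ell_w'$, and admissibility means $\ell_w(c)<\infty$.

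\begin{rem}\label{rem:adm}
A rule is admissible at every $c$ if, for some $\epsilon>0$, all sojourns with length and depth at most $\epsilon$ are harmless. Indeed, the number of sojourns before $\tau_c^+$ that are deeper than $\epsilon$ is dominated by a geometric variable. Every other fatal sojourn spends time at least $\epsilon$ in $[-\epsilon,0)$, and the time spent there before $\tau_c^+$ has finite mean. It remains to use \eqref{eq:climb} and the fact that $\be^\top\e^{s\Lambda}\be$ is bounded away from zero on $[0,c]$. In particular, rule (a) is admissible whenever $r,y>0$.
\end{rem}

Given $w$ and $c$, call an excursion \emph{fatal} if one of its sojourns below $-c$ is fatal for $\rho_w$. The symbol $\sum^*$ denotes a sum over the sojourns that are not preceded by a fatal one.

\begin{prop}\label{prop:first}
Assume \emph{(R)}, and let $\rho_w$ be admissible at $c>0$. Then $\bb_w(c)$ is finite, $\bL_w(c)$ is invertible, and
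\begin{equation}\label{eq:fatal}
n\big(\e^{-q\zeta};\ \varepsilon\text{ is fatal},\ \varepsilon(\zeta)\in\cdot\big)=\bb_w(c)\bL_w(c)^{-1}.
\end{equation}
Moreover, if $F\ge0$ and $\int_0^c\M_s(F)\,\dd s<\infty$, then
\begin{equation}\label{eq:star}
n\Big({\sum}^*\e^{-qg}F(\omega)\Big)=\M_c(F)-\bb_w(c)\bL_w(c)^{-1}\int_0^c\e^{(s-c)\Lambda}\be\,\M_s(F)\,\dd s.
\end{equation}
\end{prop}

\begin{proof}
Put $\mathbf M=\int_0^c\e^{s\Lambda}\be\,\bb_w(s)\,\dd s$. By \eqref{eq:climb}, for a distribution $\mu\in\Hs$, the finite measure $\mu\mathbf M$ is the mean of $\sum\e^{-qd}\delta_{X(d)}$ over the fatal sojourns before $\tau_c^+$. So only finitely many of them end in a bounded time interval. Let $\mu\mathbf K\in\Hs$ be the contribution of the first one. The strong Markov property at its end gives $\mu\mathbf M=\mu\mathbf K+\mu\mathbf K\mathbf M$. Distributions span $\Hs$, so $(I-\mathbf K)(I+\mathbf M)=I$. Hence $\bL_w(c)$ is invertible.

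Under $n$, the event $\{\inf\varepsilon<-c\}$ has finite measure. On it, let $\tau$ be the first passage time below $-c$, and let $\tau'=\inf\{t\ge\tau:\varepsilon(t)\ge-c\}$. At most one sojourn starts before $\tau'$, and \eqref{eq:climb} applies after $\tau'$. By Proposition \ref{prop:count}(ii), $\bb_w(c)$ is therefore finite. Also, a fatal excursion has a first fatal sojourn.

Let $d_1$ be the end of that sojourn, and let $\mathbf k\in\Hs$ be the measure $n(\e^{-qd_1};c+\varepsilon(d_1)\in\cdot)$. Split the sum in Proposition \ref{prop:count}(ii) at $d_1$, and apply the strong Markov property and \eqref{eq:climb}. This gives
\begin{equation}\label{eq:split}
\M_c(F)=n\Big({\sum}^*\e^{-qg}F(\omega)\Big)+\int_0^c\mathbf k\,\e^{s\Lambda}\be\;\M_s(F)\,\dd s.
\end{equation}
For $F=B_w\one_{\{\omega(\zeta)\in\cdot\}}$ this reads $\bb_w(c)=\mathbf k(I+\mathbf M)$. Thus $\mathbf k\,\e^{c\Lambda}=\bb_w(c)\bL_w(c)^{-1}$. By the strong Markov property at $d_1$, the measure $\mathbf k\,\e^{c\Lambda}$ is the left side of \eqref{eq:fatal}. Substituting in \eqref{eq:split} gives \eqref{eq:star}.
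\end{proof}

Finally, let $X$ be spectrally negative and let the rule be hereditary. Under $\Pb^\uparrow$, with an independent mark, define for $t>0$ the reversed path
\[
\widehat X_t(s):=-X((t-s)-),\qquad 0\le s<t,
\]
which is an element of $\mathcal E$ with lifetime $t$. Put
\begin{equation}\label{eq:T}
T_w:=\inf\{t>0:\widehat X_t\text{ is fatal for }\rho_w\},\qquad Z_w:=X(T_w),
\end{equation}
with $Z_w=\infty$ if $T_w=\infty$. Since $\theta_s\widehat X_t=\widehat X_{t-s}$, heredity shows that $\widehat X_t$ is fatal exactly when $T_w<t$. In particular, $T_w$ is a stopping time. For $z\in[0,\infty]$, let $B^z:=\e^{-q\zeta}\one_{\{\inf\omega<-z\}}$ be the functional of the rule ``ruin on passing below $-z$''.

\begin{prop}\label{prop:mix}
If $X$ is spectrally negative and the rule is hereditary, then for all $c\ge0$,
\[
\M_c(B_w)=\int_{[0,\infty]}\M_c(B^z)\,\Pb^\uparrow(Z_w\in\dd z).
\]
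\end{prop}

\begin{proof}
Let $y>0$ and $\phi_y(z)=\Pb^\uparrow_z(\gamma_y>0)$, with $\phi_y(\infty)=0$. By \eqref{eq:reversal} and the strong Markov property at $T_w$,
\[
\Q_{-y}(B_w)=\e^{-\Phi_qy}\,\Pb^\uparrow(T_w<\gamma_y)=\e^{-\Phi_qy}\,\E^\uparrow\big(\phi_y(Z_w)\big).
\]
The rule behind $B^z$ is hereditary, with $T=\tau_z^+$ and $X(T)=z$. So the same formula gives $\Q_{-y}(B^z)=\e^{-\Phi_qy}\phi_y(z)$, and therefore
\begin{equation}\label{eq:Qmix}
\Q_{-y}(B_w)=\int\Q_{-y}(B^z)\,\Pb^\uparrow(Z_w\in\dd z).
\end{equation}
By heredity, $\e^{-qt}B_w(\theta_t\omega)\one_{\{t<\zeta\}}$ increases to $B_w(\omega)$ as $t\downarrow0$. Since $\M_c$ is Markovian, $\M_c(B_w)$ is the increasing limit of $\M_c(\e^{-qt}\Q_{\omega(t)}(B_w);t<\zeta)$. The same holds for each $B^z$. The result now follows from \eqref{eq:Qmix} by monotone convergence.
\end{proof}

\section{Main results}

The first theorem extends Theorem 4.1 of Wang and Zhou (2019) to all rules.

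\begin{thm}\label{thm:exit}
Let $X$ be spectrally negative, and let $\xi$ and $\rho$ be arbitrary. With $\ell_w$ and $\ell_w'$ given by \eqref{eq:V} and \eqref{eq:ell}, put
\[
\lambda(w):=\frac{\ell_w'(\bar\xi(w))}{\ell_w(\bar\xi(w))}\ \ \text{if }\ell_w(\bar\xi(w))<\infty,\qquad
\lambda(w):=\frac{\Wp(\bar\xi(w))}{\Wq(\bar\xi(w))}\ \ \text{otherwise}.
\]
Then for $x\le a$,
\begin{equation}\label{eq:exit}
p(x,a):=\E_x\big(\e^{-q\tau_a^+};\tau_a^+\le\kappa\big)=\exp\Big(-\int_x^a\lambda(w)\,\dd w\Big).
\end{equation}
\end{thm}

\begin{proof}
Indexed by the level $w$ of the maximum, the excursions form a Poisson point process with intensity $\dd w\times n$, stopped at the first infinite excursion. The time $\tau_a^+$ is $m_0(a-x)$ plus the sum of their lengths up to level $a$. By \eqref{eq:classical}, $qm_0+n(1-\e^{-q\zeta})=\Phi_q$. The exponential formula therefore gives \eqref{eq:exit}, with $\lambda(w)$ replaced by
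\begin{equation}\label{eq:rate}
\Phi_q+n\big(\e^{-q\zeta};\ \varepsilon\text{ is fatal for }\rho_w\text{ and }c=\bar\xi(w)\big).
\end{equation}
Applying the same argument to classical ruin, and comparing with \eqref{eq:classical}, we get
\begin{equation}\label{eq:height}
\Phi_q+n\big(\e^{-q\zeta};\inf\varepsilon<-c\big)=\frac{\Wp(c)}{\Wq(c)}.
\end{equation}
This holds for every $c>0$, because the left side is right continuous in $c$.

Fix $w$ and put $c=\bar\xi(w)$. If $\ell_w(c)<\infty$, then \eqref{eq:fatal} and \eqref{eq:L} show that \eqref{eq:rate} equals $\ell_w'(c)/\ell_w(c)$.

For the other case we show that, for every rule,
\begin{equation}\label{eq:renew}
\E\big(\e^{-q\tau_c^+};\text{ no sojourn below $0$ before $\tau_c^+$ is fatal for }\rho_w\big)=\frac1{\ell_w(c)}.
\end{equation}
Suppose first that all sojourns of depth at most $\epsilon$ are harmless. The ends of the fatal sojourns are then renewal times. Let $K$ be the discounted probability that the first of them occurs before $\tau_c^+$. The left side of \eqref{eq:renew} is $\e^{-\Phi_qc}(1-K)$. By \eqref{eq:climb} and \eqref{eq:VM}, $\sum_{j\ge1}K^j=\e^{-\Phi_qc}V_{B_w}(c)$. This proves \eqref{eq:renew} for such rules. For a general rule, declare the sojourns of depth at most $\epsilon$ harmless and let $\epsilon\downarrow0$; both sides converge monotonically.

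Now let $\ell_w(c)=\infty$. By \eqref{eq:renew}, a climb from $-c$ to $0$ almost surely contains a fatal sojourn. So, up to an $n$-null set, a finite excursion is fatal exactly when it goes below $-c$. By \eqref{eq:height}, \eqref{eq:rate} is again $\lambda(w)$.
\end{proof}

For hereditary rules, time reversal gives a simpler expression.

\begin{thm}\label{thm:mix}
Let $X$ be spectrally negative, let the rule be hereditary, and define $Z_w$ by \eqref{eq:T}. For every $c>0$,
\[
\ell_w(c)=\E^\uparrow\left(\frac{\Wq(c+Z_w)}{\Wq(Z_w)}\right),\qquad\text{and, if this is finite,}\qquad
\ell_w'(c)=\E^\uparrow\left(\frac{\Wp(c+Z_w)}{\Wq(Z_w)}\right).
\]
On $\{Z_w=\infty\}$ the two ratios are read as $\e^{\Phi_qc}$ and $\Phi_q\e^{\Phi_qc}$.
\end{thm}

\begin{proof}
Let $\ell^z$ be the Parisian scale function of the rule behind $B^z$. By \eqref{eq:VM} and Proposition \ref{prop:mix}, $\ell_w(c)$ and $\ell_w'(c)$ are the averages of $\ell^z(c)$ and $(\ell^z)'(c)$ over the law of $Z_w$. Since $B^\infty=0$, we have $\ell^\infty(c)=\e^{\Phi_qc}$ and $(\ell^\infty)'(c)=\Phi_q\e^{\Phi_qc}$. For $z<\infty$, \eqref{eq:renew} and \eqref{eq:classical} give $\ell^z(c)=\Wq(c+z)/\Wq(z)$. When this is finite, \eqref{eq:fatal} and \eqref{eq:height} give
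\[
\frac{(\ell^z)'(c)}{\ell^z(c)}=\Phi_q+n\big(\e^{-q\zeta};\inf\varepsilon<-c-z\big)=\frac{\Wp(c+z)}{\Wq(c+z)}.\qedhere
\]
\end{proof}

\begin{rem}
Every law on $[0,\infty]$ occurs as the law of $Z_w$: give each sojourn an independent tolerated depth with that law. So, for the exit problem at a given $q$, every hereditary rule is equivalent to a rule of the type studied by Pardo et al.\ (2015).

Heredity cannot be dropped. Let $X(t)=2t-N(t)$ for a standard Poisson process $N$, let $q=0$, and declare a sojourn fatal when $\omega(0)>-1/2$. Then $G_B=\one_{(1/2,1)}$, so $\ell=1$ on $(0,1/2]$ and $\ell>1$ beyond. An average as in Theorem \ref{thm:mix} that equals $1$ at some $c>0$ must have $Z=\infty$ almost surely, and is then constant.
\end{rem}

We now specialize to the model of Wang and Zhou, allowing the delay to depend on the maximum. For $r\in(0,\infty)$ and $y\in(0,\infty]$, define
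\[
\mu_{r,y}(\dd z):=\frac{\Pb^\uparrow\big(X(r)\in\dd z,\ r<\tau_y^+\big)}{\Wq(z)}+\frac{\Pb^\uparrow(\tau_y^+\le r)}{\Wq(y)}\,\delta_y(\dd z),
\]
where the second term is absent if $y=\infty$.

\begin{cor}\label{cor:WZ}
Let $X$ be spectrally negative. Let $\kappa$ be the first time at which $X$ has stayed below $\xi(\bar X)$ for longer than $r(\bar X)$ or has passed below $\eta(\bar X)$, where $r>0$ and $-\infty\le\eta<\xi$ are Borel functions. Then for $x\le a$,
\[
\E_x\big(\e^{-q\tau_a^+};\tau_a^+\le\kappa\big)=\exp\left(-\int_x^a
\frac{\int\Wp(\bar\xi(w)+z)\,\mu_{r(w),\,\xi(w)-\eta(w)}(\dd z)}{\int\Wq(\bar\xi(w)+z)\,\mu_{r(w),\,\xi(w)-\eta(w)}(\dd z)}\,\dd w\right).
\]
\end{cor}

\begin{proof}
This is rule (a), which is hereditary and, by Remark \ref{rem:adm}, admissible. The path $\widehat X_t$ is fatal exactly when $t>r\wedge\tau_y^+$, so $T_w=r\wedge\tau_y^+$. Apply Theorems \ref{thm:exit} and \ref{thm:mix}.
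\end{proof}

\begin{rem}
For $y=\infty$, \eqref{eq:entrance} gives $\mu_{r,\infty}(\dd z)=\e^{-qr}\frac zr\Pb(X(r)\in\dd z)$, which is the measure found by Loeffen et al.\ (2013). For $y<\infty$, the classical two-sided identities show that, under $\Pb^\uparrow$, the time $\tau_y^+$ has Laplace transform $\Wq(y)/W^{(q+\theta)}(y)$. The process killed at $\tau_y^+$ has $\theta$-potential density $\Wq(z)W^{(q+\theta)}(y-z)/W^{(q+\theta)}(y)$. Hence the Laplace transform in $r$ of $\int\Wq(c+z)\mu_{r,y}(\dd z)$ is
\[
\frac{1}{\theta W^{(q+\theta)}(y)}\Big(\Wq(c+y)+\theta\int_0^y\Wq(c+z)W^{(q+\theta)}(y-z)\,\dd z\Big).
\]
This is the transform by which Wang and Zhou (2019) specify the denominator in their Theorem 4.1. Compare also Section 3 of Li and Zhou (2023).
\end{rem}

The next result extends Theorems 4.2 and 4.3 of Wang and Zhou (2019). In particular, it allows a bankruptcy level.

\begin{thm}\label{thm:GS}
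Let $X$ be spectrally negative, and let $\ell_w(\bar\xi(w))<\infty$ for $w\in[x,a]$.

\emph{(i)} If $F_w(\omega)\ge0$ is jointly measurable and $V_{F_w}(\bar\xi(w))<\infty$ for $w\in[x,a]$, then
\begin{equation}\label{eq:GS}
\E_x\Big({\sum_{g<\tau_a^+}}^{\!\!*}\;\e^{-qg}F_{\bar X(g)}(\omega)\Big)
=\int_x^ap(x,w)\Big[V_{F_w}'(\bar\xi(w))-\lambda(w)V_{F_w}(\bar\xi(w))\Big]\dd w.
\end{equation}

\emph{(ii)} For measurable $f\ge0$,
\begin{multline*}
\E_x\int_0^{\kappa\wedge\tau_a^+}\e^{-qt}f(X(t),\bar X(t))\one_{\{X(t)\ge\xi(\bar X(t))\}}\,\dd t\\
=\int_x^ap(x,w)\int_{[0,\bar\xi(w)]}f(w-v,w)\Big[\Wq(\dd v)-\lambda(w)\Wq(v)\,\dd v\Big]\dd w.
\end{multline*}
\end{thm}

\begin{proof}
Write $c=\bar\xi(w)$. By the compensation formula, the left side of \eqref{eq:GS} equals
\[
\int_x^ap(x,w)\,n\Big({\sum}^*\e^{-qg}F_w(\omega)\Big)\,\dd w.
\]
By \eqref{eq:star} and \eqref{eq:VM}, the $n$-integral is $\M_c(F_w)-(\lambda(w)-\Phi_q)V_{F_w}(c)$. This equals $V_{F_w}'(c)-\lambda(w)V_{F_w}(c)$, which proves (i).

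For (ii), the compensation formula reduces the claim to finding the discounted occupation measure of $v=\bar X-X$ on $[0,c]$ before ruin, per unit of local time at level $w$. Without ruin it is $U_-(\dd v)$. We must subtract the occupation after the end $d_1$ of the first fatal sojourn. The proof of Proposition \ref{prop:first} gives $n(\e^{-qd_1})=\e^{\Phi_qc}(\lambda(w)-\Phi_q)$. By \eqref{eq:WH}, the process started at distance $c$ below the maximum and killed on reaching it has occupation density $\e^{-\Phi_qc}\Wq(v)$ for $v<c$. The difference is
\[
U_-(\dd v)-(\lambda(w)-\Phi_q)\Wq(v)\,\dd v=\Wq(\dd v)-\lambda(w)\Wq(v)\,\dd v.\qedhere
\]
\end{proof}

\begin{rem}
Suppose that $\int_x^a\lambda(w)\dd w<\infty$, so that there is a first fatal sojourn on $\{\kappa<\tau_a^+\}$. Let $f\ge0$ be bounded and take
\[
F_w=\e^{-q\rho_w}f\big(\xi(w)+\omega(\rho_w),w\big)\one_{\{\rho_w<\zeta\}}.
\]
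Then the left side of \eqref{eq:GS} is $\E_x(\e^{-q\kappa}f(X(\kappa),\bar X(\kappa));\kappa<\tau_a^+)$. For $q>0$, the choice
\[
F_w=\int_0^{\rho_w\wedge\zeta}\e^{-qt}f(\xi(w)+\omega(t),w)\,\dd t
\]
gives the part of the potential measure not covered by (ii). Both choices have finite $V_{F_w}$. Indeed, they are bounded by a multiple of $B_w+1-\e^{-q\zeta}$, and $\sum(\e^{-qg}-\e^{-qd})\le1$.
\end{rem}

We now allow upward jumps. In the next theorem the downward jumps are arbitrary.

\begin{thm}\label{thm:rat}
Assume \emph{(R)}. Suppose that $\inf_{[x,a]}\bar\xi>0$ and that $\rho_w$ is admissible at $\bar\xi(w)$ for every $w\in[x,a]$. Then the measures
\[
\bp(z):=\E_x\big(\e^{-q\tau_z^+};\ X(\tau_z^+)-z\in\cdot,\ \tau_z^+\le\kappa\big),\qquad x\le z\le a,
\]
belong to $\Hs$ and form the unique bounded solution of the linear system
\begin{equation}\label{eq:ODE}
\bp(z)=\be^\top-\int_x^z\bp(w)\,\bL_w'(\bar\xi(w))\,\bL_w(\bar\xi(w))^{-1}\,\dd w.
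\end{equation}
In particular, if $\xi\equiv0$, $x>0$ and the rule does not depend on $w$, then $\bp(a)=\be^\top\bL(x)\bL(a)^{-1}$.
\end{thm}

\begin{proof}
Put $\mathbf r(w)=\bb_w(\bar\xi(w))\bL_w(\bar\xi(w))^{-1}$. By \eqref{eq:fatal}, this is a positive measure of mass at most $n(\inf\varepsilon<-\inf_{[x,a]}\bar\xi)$. So $\mathbf r$ is bounded on $[x,a]$. Without ruin, the discounted overshoot of $z$ has law $\be^\top\e^{(z-x)\Lambda}$.

On $\{\kappa<\tau_z^+<\infty\}$ there is a first fatal excursion, since only finitely many excursions before $\tau_z^+$ are deeper than $\inf_{[x,a]}\bar\xi$. As $L$ is the continuous part of $\bar X$, a change of variables gives
\[
\E_x\int_0^{\kappa}\e^{-qt}\one_{\{\bar X(t)\in\dd w\}}\,\dd L(t)
=\E_x\big(\e^{-q\tau_w^+};X(\tau_w^+)=w,\ \tau_w^+\le\kappa\big)\,\dd w=\bp(w)\be\,\dd w.
\]
The compensation formula, \eqref{eq:fatal} and the strong Markov property at the end of the first fatal excursion now yield
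\[
\be^\top\e^{(z-x)\Lambda}=\bp(z)+\int_x^z\bp(w)\be\,\mathbf r(w)\,\e^{(z-w)\Lambda}\,\dd w.
\]
Thus $\bp(z)\in\Hs$, and $\bp$ is absolutely continuous with $\bp'=\bp(\Lambda-\be\,\mathbf r)$ almost everywhere. By \eqref{eq:L}, $\Lambda-\be\,\mathbf r=-\bL_w'\bL_w^{-1}$, which gives \eqref{eq:ODE}. Uniqueness follows from Gronwall's inequality. In the last case, $z\mapsto\be^\top\bL(x)\bL(z)^{-1}$ solves \eqref{eq:ODE}.
\end{proof}

Finally we drop all assumptions on the jumps. Fix $a$ and let $S=\{(x,w):\xi(w)\le x\le w\}$. For measurable $h$ on $S$, define
\begin{equation}\label{eq:Mop}
Mh(x,w):=\int_{[0,\infty)}\one_{\{w_s\le a\}}\,\M_{x+s-\xi(w_s)}\Big(B_{w_s}\,h\big(Y_s,w_s\vee Y_s\big)\Big)\,U_+(\dd s),
\end{equation}
where $w_s=w\vee(x+s)$ and $Y_s=\xi(w_s)+\omega(\zeta)$. This kernel involves only the Wiener--Hopf factors, the L\'evy measure, the creeping probability and expectations over one sojourn. For bounded measurable $f\ge0$, let
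\[
h_0(x,w):=\E_x\big(\e^{-q\tau_a^+}f(X(\tau_a^+))\big)
\]
be the classical one-sided passage transform.

\begin{thm}\label{thm:gen}
Let $X$ be any L\'evy process with non-monotone paths, and let $\xi$ and $\rho$ be arbitrary.

\emph{(i)} Suppose that $M1\le C<\infty$. Then $I+M$ is invertible on the bounded measurable functions on $S$, and for $(x,w)\in S$ with $w\le a$,
\begin{equation}\label{eq:series}
\begin{aligned}
\E_{x,w}\big(\e^{-q\tau_a^+}f(X(\tau_a^+));\tau_a^+\le\kappa\big)&=(I+M)^{-1}h_0(x,w)\\
&=\frac1{1+C}\sum_{j=0}^\infty\Big(\frac{CI-M}{1+C}\Big)^jh_0(x,w).
\end{aligned}
\end{equation}
The operator $(CI-M)/(1+C)$ has spectral radius at most $2C/(1+2C)$, so the series converges uniformly at a geometric rate. Moreover, let $A(x,w)$ be the right side of \eqref{eq:count} for some $F_w\ge0$ that vanishes for $w>a$. If $A$ is bounded, then
\[
\E_{x,w}\Big({\sum}^*\e^{-qg}F_{\bar X(g)}(\omega)\Big)=(I+M)^{-1}A(x,w).
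\]

\emph{(ii)} Let $q>0$, and modify the rule by declaring all sojourns of length at most $\epsilon$ harmless. Then \emph{(i)} applies with $C=1/(\e^{q\epsilon}-1)$. As $\epsilon\downarrow0$, \eqref{eq:series} decreases to the exit transform of the original rule. The case $q=0$ is the increasing limit as $q\downarrow0$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:count}(i), $Mh(x,w)$ is the $\Pb_{x,w}$-mean of $\sum\e^{-qd}h(X(d),\bar X(d))$ over the fatal sojourns that start before $\tau_a^+$. Since $M1\le C$, their finite ends can be listed as $d_1<d_2<\cdots$. Put
\[
Kh(x,w)=\E_{x,w}\big(\e^{-qd_1}h(X(d_1),\bar X(d_1))\big),
\]
with $d_1=\infty$ if the list is empty. The strong Markov property gives $M=\sum_{j\ge1}K^j$, and hence $(I+M)^{-1}=I-K$. On $\{\tau_a^+<\infty\}$, we have $\kappa<\tau_a^+$ exactly when $d_1<\infty$, and then $d_1\le\tau_a^+$. So the left side of \eqref{eq:series} is $h_0-Kh_0$. In the same way, the sum $\sum^*$ has mean $A-KA$.

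It remains to prove convergence. Let $u=1+M1$ and $\alpha=C/(1+C)$. Then $1\le u\le1+C$ and $Ku=u-1\le\alpha u$. Thus $\|K^j\|\le(1+C)\alpha^j$, and the spectrum of $K$, acting on bounded complex functions, lies in the disc $|z|\le\alpha$. Now
\[
\frac{CI-M}{1+C}=I-(1-\alpha)(I-K)^{-1}.
\]
The map $z\mapsto(\alpha-z)/(1-z)$ sends that disc onto the disc with diameter $[0,2\alpha/(1+\alpha)]$. By the spectral mapping theorem, the spectral radius is at most $2\alpha/(1+\alpha)=2C/(1+2C)<1$. The Neumann series therefore converges, and its sum is $(1+C)(I+M)^{-1}$. This proves (i).

Under the modified rule $d_j>j\epsilon$, so $M1\le\sum_{j\ge1}\e^{-qj\epsilon}$. Every sojourn has positive length, so the events $\{\tau_a^+\le\kappa\}$ for the modified rules decrease to the one for the original rule. This and monotone convergence in $q$ prove (ii).
\end{proof}

\begin{rem}
For $q>0$, no limit is needed in the model of Wang and Zhou, provided that $\xi-\eta\ge y_0>0$. Between $d_j$ and $d_{j+1}$, either a time $r$ elapses or $X$ falls by more than $y_0$. So one may take $C=\alpha/(1-\alpha)$ with $\alpha=\E(\e^{-q(r\wedge D)})<1$, where $D$ is the first time at which $\bar X-X>y_0$.
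\end{rem}

\section{Applications to deficit-dependent delays and dividend barriers}

In this section $X$ is spectrally negative and the rule does not depend on $w$. We write $B$ and $\ell$ for $B_w$ and $\ell_w$. Since $G_B(u)\le\nu((u,\infty))$, \eqref{eq:V} shows that $\ell$ is finite everywhere on $(0,\infty)$ if it is finite at one point. We assume that this is the case.

\begin{cor}\label{cor:ruin}
Let $\xi\equiv0$, $q=0$ and $\psi'(0+)>0$. For $x>0$,
\[
\Pb_x(\kappa=\infty)=\psi'(0+)\,
\frac{1+\int_0^xW^{(0)}(x-u)G_B(u)\,\dd u+\frac{\sigma^2}{2}n(B)\,W^{(0)}(x)}{\psi'(0+)+\int_0^\infty G_B(u)\,\dd u+\frac{\sigma^2}{2}n(B)}.
\]
\end{cor}

\begin{proof}
By Theorem \ref{thm:exit}, $\Pb_x(\tau_a^+\le\kappa)=\ell(x)/\ell(a)$. Let $a\to\infty$ in \eqref{eq:V}, using $W^{(0)}(a)\uparrow1/\psi'(0+)$.
\end{proof}

Suppose that a sojourn starting from $-y\le0$ is granted a delay with law $\pi_y$. Then
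\[
G_B(u)=\int_{(u,\infty)}\nu(\dd z)\int\pi_{z-u}(\dd r)\,\Pb(\tau_{z-u}^+>r).
\]
If $\sigma>0$, then $n(B)=\int\pi_0(\dd r)\,n(\zeta>r)$, where $r\mapsto n(\zeta>r)$ has Laplace transform $\Phi_\theta/\theta$. So Corollary \ref{cor:ruin} extends Theorem 1 of Nguyen and Borovkov (2021) to processes of unbounded variation.

Next let $b>0$ and $\xi(w)=(w-b)\vee0$. Then $X-\xi(\bar X)$ is the surplus under the dividend barrier $b$, and $\kappa$ is its ruin time. For $q>0$, the present value of the dividends is $D_b:=\int_0^\kappa\e^{-qt}\,\dd\xi(\bar X(t))$. Write $\ell^{(q)}$ and $p^{(q)}$ to show the discount rate. The following result extends Corollary 5.3 of Wang and Zhou (2019) to every admissible rule.

\begin{cor}
For $0<x\le b$ and every integer $k\ge1$,
\[
\E_x\big(D_b^k\big)=k!\,\frac{\ell^{(kq)}(x)}{\ell^{(kq)}(b)}\prod_{i=1}^k\frac{\ell^{(iq)}(b)}{\ell^{(iq)\prime}(b)}.
\]
\end{cor}

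\begin{proof}
We have $D_b=\int_b^\infty\e^{-q\tau_z^+}\one_{\{\tau_z^+\le\kappa\}}\dd z$. By the strong Markov property,
\[
\E_x(D_b^k)=k!\int_{b<z_1<\dots<z_k}p^{(kq)}(x,z_1)\,p^{((k-1)q)}(z_1,z_2)\cdots p^{(q)}(z_{k-1},z_k)\,\dd z_1\cdots\dd z_k.
\]
Here $\bar\xi(w)=w\wedge b$. Theorem \ref{thm:exit} gives $p^{(kq)}(x,b)=\ell^{(kq)}(x)/\ell^{(kq)}(b)$ and
\[
p^{(iq)}(z,z')=\exp\Big(-(z'-z)\,\frac{\ell^{(iq)\prime}(b)}{\ell^{(iq)}(b)}\Big),\qquad b\le z\le z'.
\]
Integrating over the increments $z_1-b,z_2-z_1,\dots$ gives the result.
\end{proof}

\begin{rem}
If the tail of $\nu$ is log-convex, then $\Wp$ is log-convex on $(0,\infty)$ by Theorem 1.2 of Loeffen and Renaud (2010). By Theorem \ref{thm:mix}, $\ell^{(q)\prime}$ is then log-convex for every admissible hereditary rule. Hence $\E_x(D_b)=\ell^{(q)}(x)/\ell^{(q)\prime}(b)$ is log-concave in $b\ge x$.
\end{rem}

\begin{thebibliography}{99}
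\small

\bibitem{AI} Albrecher, H. and Ivanovs, J. (2017). Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations. \emph{Stochastic Process. Appl.} 127.

\bibitem{AKZ} Albrecher, H., Kortschak, D. and Zhou, X. (2012). Pricing of Parisian options for a jump-diffusion model with two-sided jumps. \emph{Appl. Math. Finance} 19.

\bibitem{AAP} Asmussen, S., Avram, F. and Pistorius, M. (2004). Russian and American put options under exponential phase-type L\'evy models. \emph{Stochastic Process. Appl.} 109.

\bibitem{BPPR} Baurdoux, E., Pardo, J. C., P\'erez, J. L. and Renaud, J.-F. (2016). Gerber--Shiu distribution at Parisian ruin for L\'evy insurance risk processes. \emph{J. Appl. Probab.} 53.

\bibitem{B} Bertoin, J. (1996). \emph{L\'evy Processes}. Cambridge University Press.

\bibitem{CJY} Chesney, M., Jeanblanc-Picqu\'e, M. and Yor, M. (1997). Brownian excursions and Parisian barrier options. \emph{Adv. Appl. Probab.} 29.

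\bibitem{CV} Chesney, M. and Vasiljevi\'c, N. (2018). Parisian options with jumps: a maturity-excursion randomization approach. \emph{Quant. Finance} 18.

\bibitem{CRi} Contreras, J. and Rivero, V. (2022). Generalized scale functions for spectrally negative L\'evy processes. arXiv:2209.15576.

\bibitem{C} Czarna, I. (2016). Parisian ruin probability with a lower ultimate bankrupt barrier. \emph{Scand. Actuar. J.}

\bibitem{CP1} Czarna, I. and Palmowski, Z. (2011). Ruin probability with Parisian delay for a spectrally negative L\'evy risk process. \emph{J. Appl. Probab.} 48.

\bibitem{CP2} Czarna, I. and Palmowski, Z. (2014). Dividend problem with Parisian delay for a spectrally negative L\'evy risk process. \emph{J. Optim. Theory Appl.} 161.

\bibitem{CRe} Czarna, I. and Renaud, J.-F. (2016). A note on Parisian ruin with an ultimate bankruptcy level for L\'evy insurance risk processes. \emph{Statist. Probab. Lett.} 113.

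\bibitem{DW} Dassios, A. and Wu, S. (2008). Parisian ruin with exponential claims. Preprint.

\bibitem{IP} Ivanovs, J. and Palmowski, Z. (2012). Occupation densities in solving exit problems for Markov additive processes and their reflections. \emph{Stochastic Process. Appl.} 122.

\bibitem{K} Kyprianou, A. E. (2014). \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed. Springer.

\bibitem{LLZ} Landriault, D., Li, B. and Zhang, H. (2017). On magnitude, asymptotics and duration of drawdowns for L\'evy models. \emph{Bernoulli} 23.

\bibitem{LRZ} Landriault, D., Renaud, J.-F. and Zhou, X. (2014). An insurance risk model with Parisian implementation delays. \emph{Methodol. Comput. Appl. Probab.} 16.

\bibitem{LM} Lewis, A. and Mordecki, E. (2008). Wiener--Hopf factorization for L\'evy processes having positive jumps with rational transforms. \emph{J. Appl. Probab.} 45.

\bibitem{LVZ} Li, B., Vu, N. L. and Zhou, X. (2019). Exit problems for general draw-down times of spectrally negative L\'evy processes. \emph{J. Appl. Probab.} 56.

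\bibitem{LZ} Li, B. and Zhou, X. (2023). An excursion theoretic approach to Parisian ruin problem. arXiv:2305.07745.

\bibitem{LCP} Loeffen, R., Czarna, I. and Palmowski, Z. (2013). Parisian ruin probability for spectrally negative L\'evy processes. \emph{Bernoulli} 19.

\bibitem{LPS} Loeffen, R., Palmowski, Z. and Surya, B. (2018). Discounted penalty function at Parisian ruin for L\'evy insurance risk process. \emph{Insurance Math. Econom.} 83.

\bibitem{LR} Loeffen, R. and Renaud, J.-F. (2010). De Finetti's optimal dividends problem with an affine penalty function at ruin. \emph{Insurance Math. Econom.} 46.

\bibitem{NB} Nguyen, D. P. and Borovkov, K. (2021). Parisian ruin with random deficit-dependent delays for spectrally negative L\'evy processes. arXiv:2111.02695.

\bibitem{NP} Noba, K. and P\'erez, J. L. (2026). Fluctuation theory for spectrally negative L\'evy processes killed by additive functionals. arXiv:2604.19924.

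\bibitem{PPR} Pardo, J. C., P\'erez, J. L. and Rivero, V. (2015). L\'evy insurance risk processes with Parisian type severity of debt. arXiv:1507.07255.

\bibitem{P} Pistorius, M. (2005). A potential-theoretical review of some exit problems of spectrally negative L\'evy processes. \emph{S\'eminaire de Probabilit\'es XXXVIII}. Springer.

\bibitem{WZ} Wang, W. and Zhou, X. (2019). Draw-down Parisian ruin for spectrally negative L\'evy process. arXiv:1904.03286.

\bibitem{ZL} Zhang, G. and Li, L. (2021). A general approach for Parisian stopping times under Markov processes. arXiv:2107.06605.

\bibitem{ZD} Zhao, X. and Dong, H. (2018). Parisian ruin probability for Markov additive risk processes. \emph{Adv. Difference Equ.}

\end{thebibliography}

\end{document}
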